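\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal uncertainty principles]{Optimal uncertainty principles in
shift-invariant spaces with additional invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay of the generators of a shift-invariant space in
$L^2(\R^d)$ which is invariant under a finer lattice, of index not dividing
the minimal number of generators. Frame generators have energy at least $c/R$
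outside the ball of radius $R$, for every $R\ge1$. This determines exactly
which increasing weights are compatible with such frames. If the frame
condition is replaced by a lower $\ell^p$ frame inequality, with
$\frac{2d}{d+1}<p\le2$, we obtain an obstruction of order $1+d(\frac2p-1)$
without assuming minimality, and we prove that this order is optimal in every
dimension. The examples rest on a Fourier restriction estimate for a random
$C^1$ hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

Shift-invariant spaces are a standard model in sampling and approximation
theory, where one would like well localized generators and as much translation
invariance as possible. The spaces with additional invariance were described
in \cite{ACHKM,ACP}. The Paley--Wiener space suggests that the two wishes
conflict: it is invariant under all translations, but its generator
$\operatorname{sinc}$ decays slowly. Aldroubi, Sun and Wang \cite{ASW} showed
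that a conflict persists for principal spaces in $L^2(\R)$ as soon as there is
any additional invariance.

Let $\Phi=(\phi_1,\dots,\phi_r)$ be functions in $L^2(\R^d)$, let
$V^\Lambda(\Phi)$ be the closed span of their translates along a lattice
$\Lambda$, and let $\rho$ be the minimal number of generators of this space. We
work under the hypothesis of Tessera and Wang \cite{TW}:
\begin{equation}\tag{H}
V^\Lambda(\Phi)\text{ is invariant under a lattice }\Gamma>\Lambda
\text{ with }[\Gamma:\Lambda]\nmid\rho .
\end{equation}
It holds, for instance, whenever $V^\Lambda(\Phi)\ne\{0\}$ is
translation-invariant. They proved that if the translates form a frame, then
$\int|\phi_i|^2|x|^{d+\epsilon}dx=\infty$ for some $i$. Hardin, Northington
and Powell \cite{HNP} replaced $|x|^{d+\epsilon}$ by $|x|$, which is the best
possible power. Our first result strengthens their conclusion to a bound at
every scale. Put
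$$|\Phi|^2=\sum_i|\phi_i|^2,\qquad T(R)=\int_{|x|>R}|\Phi(x)|^2dx .$$

\begin{theorem}\label{thm:frame}
Assume {\rm(H)}, and suppose that the $\Lambda$-translates of $\Phi$ form a
frame for $V^\Lambda(\Phi)$. Then there is $c>0$ such that
$$T(R)\ge c/R\qquad\text{for all }R\ge1 .$$
Consequently, if $w:[0,\infty)\to[0,\infty)$ is non-decreasing and
$\int_1^\infty w(s)s^{-2}ds=\infty$, then $\int|\phi_i(x)|^2w(|x|)dx=\infty$
for some $i$.

Conversely, if $\int_1^\infty w(s)s^{-2}ds<\infty$, then for all $\Lambda$ and
$r$ there are $r$ orthonormal generators of a translation-invariant space with
$\int|\Phi(x)|^2w(|x|)dx<\infty$.
\end{theorem}

The theorem of \cite{HNP} is the case $w(s)=s$. One may now also take
$w(s)=s/\log(2+s)$, or a step function with arbitrarily sparse jumps. Tail
bounds of this type were obtained by Kolountzakis and Wolff \cite{KW} for
Fourier transforms of indicator functions, and by Nitzan and Olsen \cite{NO13}
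for Gabor Riesz bases.

It is natural to ask how much decay can be gained by weakening the frame
condition. For $1\le p\le2$, consider the inequality
\begin{equation}\tag{$L_p$}
\|f\|_2\le C\Big(\sum_{i=1}^r\sum_{\lambda\in\Lambda}
|\langle f,\phi_i(\cdot-\lambda)\rangle|^p\Big)^{1/p}
\qquad\text{for all }f\in V^\Lambda(\Phi).
\end{equation}
For $p=2$ this is the lower frame inequality, and it becomes weaker as $p$
decreases. It is the dual form of the $(C_q)$ property of \cite{NOl,NO11},
where $\frac1p+\frac1q=1$. Throughout the paper we write
$$\kappa=d\Big(\frac2p-1\Big).$$
Thus $0\le\kappa<1$ exactly when $\frac{2d}{d+1}<p\le2$.

The closest earlier work is that of Northington \cite{N}, partly joint with
Nitzan and Powell. It treats systems which satisfy $(L_p)$ and are
\emph{minimal}, meaning that no translate lies in the closed span of the
others, and gives an infinite moment of order $\min\{2,1+\kappa\}$. The next
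theorem has a stronger conclusion, and it requires neither minimality nor an
upper frame bound.

\begin{theorem}\label{thm:lower}
Assume {\rm(H)} and $(L_p)$, with $\frac{2d}{d+1}<p\le2$. Then
$$\limsup_{R\to\infty}R^{1+\kappa}\,T(R)>0,\qquad\text{and}\qquad
\int_{\R^d}|\phi_i(x)|^2\frac{|x|^{1+\kappa}}{\log(2+|x|)}\,dx=\infty
\quad\text{for some }i.$$
\end{theorem}

For frames the critical exponent is the same in all dimensions, and one might
expect this for $(L_p)$ as well. Indeed, a generator whose Fourier transform
vanishes like a power of the distance to a hyperplane cannot go beyond the
exponent $1+\kappa/d$. Knapp's example likewise limits smooth curved
hypersurfaces to $1+\frac{d+1}{2d}\kappa$. To our knowledge, the correct
exponent was unknown for $d\ge2$ and $1<p<2$, even for minimal systems. We
determine it by using a rougher hypersurface.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$, $r\ge1$, $\frac{2d}{d+1}<p<2$, and let $\Lambda$ be a lattice.
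There are $\phi_1,\dots,\phi_r$, with continuous compactly supported Fourier
transforms, such that $V^\Lambda(\Phi)$ is translation-invariant, $\rho=r$, the
translates of $\Phi$ are minimal and satisfy $(L_p)$, and
$$T(R)\le CR^{-1-\kappa}(\log R)^9\qquad\text{for all }R\ge2 .$$
\end{theorem}

\begin{corollary}\label{cor:critical}
Let $d\ge1$ and $1\le p\le2$. Minimal systems satisfying {\rm(H)}, $(L_p)$ and
$\int|\Phi|^2(1+|x|)^tdx<\infty$ exist if and only if
$t<\min\{2,\,1+d(\frac2p-1)\}$.
\end{corollary}

The new part of the corollary is the existence statement. We also reprove the
other part, so that nothing below depends on \cite{N}. Two questions remain
open: the exact power of the logarithm in Theorem \ref{thm:sharp}, and the
exponent for non-minimal systems when $p\le\frac{2d}{d+1}$.

Tessera and Wang also showed that, under (H), frame generators with continuous
Fourier transforms cannot all satisfy
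$\widehat\phi_i(\omega)=O(|\omega|^{-d/2-\epsilon})$. They conjectured that
here too the one-dimensional exponent is the right one in every dimension. A
simple variant of the construction in \cite{ASW} shows that $d/2$ cannot be
lowered, so this part of their conjecture fails for $d\ge2$.

\begin{proposition}\label{prop:pointwise}
For all lattices $\Lambda<\Gamma$ and all $r\ge1$, there are $r$ orthonormal
generators of a $\Gamma$-invariant space $V^\Lambda(\Phi)$ whose Fourier
transforms are smooth and satisfy
$|\widehat\phi_i(\omega)|\le C(1+|\omega|)^{-d/2}$.
\end{proposition}

\subsection*{Organization}
Section \ref{sec:rank} measures the oscillation of the rank of the Gramian.
Section \ref{sec:lower} converts $(L_p)$ into a moment inequality at each
scale. Section \ref{sec:graph} contains the restriction estimate. The three
theorems and the corollary are proved in Section \ref{sec:main}, and
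Proposition \ref{prop:pointwise} in Section \ref{sec:pointwise}.

\section{The rank function of a space with additional invariance}
\label{sec:rank}

We write $e(t)=e^{2\pi it}$, $\widehat f(\omega)=\int f(x)e(-x\cdot\omega)dx$
and $\T^d=\R^d/\Z^d$. The dual lattice of $\Lambda$ is $\Lambda^*$. For
operators, $\|\cdot\|$ is the Hilbert--Schmidt norm and $\|\cdot\|_{op}$ is the
operator norm. The constants $c,C>0$ may change from line to line, but never
depend on the scale parameters.

A linear change of variables affects only the constants in our statements. In
this section and the next we assume (H) and normalize $\Gamma=\Z^d$. Then
$V^\Lambda(\Phi)=V^{\Z^d}(\Phi)$. For a.e.\ $\omega$ define
$$X(\omega):\C^r\to\ell^2(\Z^d),\qquad
X(\omega)v=\Big(\sum_iv_i\widehat\phi_i(\omega+k)\Big)_{k\in\Z^d}.$$
An integer translation of $\omega$ composes $X(\omega)$ with a shift of
$\ell^2(\Z^d)$. Hence
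$$A=X^*X,\qquad Y=A^{1/2},\qquad N=\rk A$$
are $\Z^d$-periodic. So are the orthogonal projection $P(\omega)$ onto the range
of $Y(\omega)$, and the least non-zero singular value $\sigma(\omega)$ of
$X(\omega)$ (we put $\sigma=\infty$ where $X=0$). If $F\ni0$ is a set of
representatives of $\Lambda^*/\Z^d$, the Gramian for $\Lambda$ is, up to
transposition, $G(\omega)=\sum_{f\in F}A(\omega+f)$.

We use the following known facts. The numbering for \cite{TW} is that of the
arXiv version.
\begin{enumerate}
\item[(a)] A function $f\in L^2$ lies in $V^{\Z^d}(\Phi)$ if and only if
$(\widehat f(\omega+k))_k$ lies in the range of $X(\omega)$ for a.e.\ $\omega$.
The $\Lambda$-translates form a frame if and only if the non-zero eigenvalues
of $G(\omega)$ lie a.e.\ in a fixed compact subset of $(0,\infty)$ \cite{Bow}.
\item[(b)] We have $\rk G(\omega)=\sum_{f\in F}N(\omega+f)$ a.e., and $\rho$ is
the essential supremum of $\rk G$ \cite[Theorem 2.1, Proposition 4.1]{TW}.
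\item[(c)] Because the ranks add up in (b), $\sigma(\omega)^2$ is a.e.\ at
least the smallest non-zero eigenvalue of $G(\omega)$ \cite[Lemma 3.1]{TW}.
\end{enumerate}

As in \cite{TW,HNP}, the source of the obstruction is that $N$ cannot be
constant. To quantify this, let
$$D(y)=\int_{\T^d}|N(\omega+y)-N(\omega)|\,d\omega,\qquad
S_y=\{\omega\in\T^d:N(\omega)>N(\omega+y)\}.$$
Since $N(\cdot+y)-N$ has mean zero, its positive and negative parts both have
integral $D(y)/2$. In particular,
\begin{equation}\label{eq:DS}
2|S_y|\le D(y)\le2r|S_y| .
\end{equation}
If $\omega\in S_y$, counting dimensions gives a unit vector in
$\ker X(\omega+y)$ orthogonal to $\ker X(\omega)$. Therefore
\begin{equation}\label{eq:jump}
\|X(\omega+y)-X(\omega)\|_{op}\ge\sigma(\omega)\qquad(\omega\in S_y).
\end{equation}

\begin{lemma}\label{lem:D}
There is $c>0$ such that $\int_{|y|\le\delta}D(y)dy\ge c\,\delta^{d+1}$ for
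all $0<\delta\le1$.
\end{lemma}

\begin{proof}
If $N$ were a.e.\ equal to a constant $m$, then (b) would give
$\rho=m[\Gamma:\Lambda]$, contrary to (H). So $D\not\equiv0$. As $D$ is
continuous and subadditive, it cannot vanish identically on the unit ball. Take
$n=\lceil1/\delta\rceil\le2/\delta$. From $D(ny)\le nD(y)$ we get
$$\int_{|y|\le\delta}D(y)dy\ge n^{-d-1}\int_{|z|\le n\delta}D(z)dz
\ge(\delta/2)^{d+1}\int_{|z|\le1}D(z)dz .\qedhere$$
\end{proof}

Finally, the Araki--Yamagami inequality \cite{AY} states that
$\|\,|S|-|S'|\,\|\le\sqrt2\,\|S-S'\|$ for Hilbert--Schmidt operators $S,S'$.
Together with Plancherel's theorem, it gives
\begin{equation}\label{eq:AY}
\begin{split}
\frac12\int_{\T^d}\|Y(\omega+y)-Y(\omega)\|^2d\omega
&\le\int_{\T^d}\|X(\omega+y)-X(\omega)\|^2d\omega\\
&=\int_{\R^d}|\Phi(x)|^2|e(x\cdot y)-1|^2dx .
\end{split}
\end{equation}

\section{Lower frame inequalities and additional invariance}\label{sec:lower}

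We first express $(L_p)$ in terms of $Y$. For a function on $\T^d$, a hat
denotes its sequence of Fourier coefficients.

\begin{lemma}\label{lem:fiber}
If $(L_p)$ holds, then $\|Pg\|_{L^2(\T^d)}\le C\|\widehat{Yg}\|_{\ell^p}$ for
all $g\in L^2(\T^d;\C^r)$.
\end{lemma}

\begin{proof}
Note that $Yg\in L^1$, since $Y\in L^2$. Let $X=UY$ be the polar decomposition,
so that $U^*U=P$ and $X^*U=Y$. Define $f$ by
$(\widehat f(\omega+k))_k=U(\omega)g(\omega)$ for $\omega\in[0,1)^d$. Then
$\|f\|_2=\|Pg\|_2$, and $f\in V^\Lambda(\Phi)$ by (a). For $k\in\Z^d$,
$$\langle f,\phi_i(\cdot-k)\rangle
=\int_{[0,1)^d}(X^*Ug)_i(\omega)\,e(k\cdot\omega)\,d\omega
=\widehat{(Yg)_i}(-k).$$
As $\Lambda\subset\Z^d$, the lemma follows from $(L_p)$.
\end{proof}

For minimal systems, one tests such inequalities on a bump placed near a zero
\cite{NO11,N}. That fails here, because $P$ may annihilate the bump. Instead we
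test on the kernel of $Y(\omega)$ and average over all centers $\omega$, so
that the jumps of the rank appear on the left-hand side.

\begin{proposition}\label{prop:scale}
Assume $(L_p)$, let $\kappa<\theta<2$, and put $W(s)=\min\{s^2,s^\theta\}$. Then
$$\int_{\R^d}|\Phi(x)|^2\,W(|x|/R)\,dx\ge cR^{-1-\kappa}
\qquad\text{for all }R\ge4 .$$
\end{proposition}

\begin{proof}
Let $\delta=1/R$. Fix $\psi\in C_c^\infty(B(0,2))$ equal to $1$ on the unit
ball. We regard $\psi(y/\delta)$ as a function on $\T^d$. Its Fourier
coefficients are $\delta^d\widehat\psi(\delta k)$. For a.e.\ $\omega$, apply
Lemma \ref{lem:fiber} to the columns of the matrix function
$$g(\omega+y)=\psi(y/\delta)(I-P(\omega)).$$
Since $Y(\omega)(I-P(\omega))=0$, we have
$(Yg)(\omega+y)=Z_\omega(y)(I-P(\omega))$, where
$$Z_\omega(y)=\psi(y/\delta)\big(Y(\omega+y)-Y(\omega)\big).$$
We obtain
\begin{equation}\label{eq:test}
\begin{split}
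\int_{|y|\le\delta}\|P(\omega+y)(I-P(\omega))\|^2dy
&\le C\Big(\sum_k\|\widehat{Z_\omega}(k)\|^p\Big)^{2/p}\\
&\le C\delta^{-\kappa}\sum_k(1+|\delta k|)^\theta\|\widehat{Z_\omega}(k)\|^2 .
\end{split}
\end{equation}
The last step is trivial for $p=2$. For $p<2$ it is H\"older's inequality, since
$\theta>\kappa$ gives $\sum_k(1+|\delta k|)^{-\theta p/(2-p)}\le C\delta^{-d}$.

We now integrate \eqref{eq:test} over $\omega\in\T^d$. Orthogonal projections
satisfy
$$\|P'(I-P)\|^2=\operatorname{tr}P'-\operatorname{tr}(P'P)\ge(\rk P'-\rk P)_+ .$$
So the integral of the left-hand side is at least
$\frac12\int_{|y|\le\delta}D(y)dy\ge c\delta^{d+1}$, by Lemma \ref{lem:D}.

On the right-hand side we have, in $L^2(d\omega)$,
$$\widehat{Z_\omega}(k)=\delta^d\sum_{m\in\Z^d}\widehat Y(m)\,e(m\cdot\omega)
\big(\widehat\psi(\delta k-\delta m)-\widehat\psi(\delta k)\big).$$
Moreover, since $\widehat\psi$ is a Schwartz function,
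$$\delta^d\sum_k(1+|\delta k|)^\theta
|\widehat\psi(\delta k-\delta m)-\widehat\psi(\delta k)|^2\le CW(|\delta m|).$$
For $|\delta m|\le1$ this follows from the mean value theorem. For
$|\delta m|>1$, estimate the two terms separately, using
$1+|\delta k|\le(1+|\delta k-\delta m|)(1+|\delta m|)$. Parseval's identity now
yields
\begin{equation}\label{eq:Ybound}
c\,\delta^{d+1}\le\delta^{d-\kappa}\sum_m\|\widehat Y(m)\|^2\,W(|\delta m|).
\end{equation}

It remains to pass from $Y$ to $\Phi$. By \eqref{eq:AY}, for every $y$,
$$\sum_m\|\widehat Y(m)\|^2|e(\delta m\cdot y)-1|^2
\le2\int|\Phi(x)|^2|e(\delta x\cdot y)-1|^2dx .$$
Integrate this against $|y|^{-d-\theta}dy$ over the unit ball. As $0<\theta<2$,
the integral $\int_{|y|\le1}|e(z\cdot y)-1|^2|y|^{-d-\theta}dy$ is comparable to
$W(|z|)$. Hence the sum in \eqref{eq:Ybound} is at most
$C\int|\Phi(x)|^2W(|\delta x|)dx$.
\end{proof}

\section{A restriction estimate for a random graph}\label{sec:graph}

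For $a\in\ell^2(\Z^d)$ let $\check a(\omega)=\sum_ka_ke(k\cdot\omega)$. Call $a$
\emph{$m$-sparse} if it has at most $m$ non-zero entries, and put
$Q_R=\{0,\dots,R-1\}^d$.

Randomness has been used to obtain optimal restriction estimates since
Bourgain's work on $\Lambda(p)$ sets \cite{Bou}. See \cite{CS,LW} for fractal
measures, \cite{ILY} for finite groups, and \cite{FO} for estimates on Brownian
surfaces. Our set has to separate space and to have dimension $d-1$, so its
points cannot be chosen independently. We will use independence only at one
scale, chosen according to the sparsity.

\begin{proposition}\label{prop:graph}
Let $d\ge2$. There is a $C^1$ function $h:\T^{d-1}\to\R$ with
$|\nabla h|\le\frac1{2d}$ such that
$$\int_{\T^{d-1}}|\check a(y,h(y))|^2dy\le C\,l^7\,2^{j/d}\|a\|_2^2$$
for all integers $l\ge1$, $j\ge0$ and all $2^j$-sparse $a$ supported in a
translate of $Q_{2^l}$.
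\end{proposition}

The probabilistic input is a lemma of Rudelson and Vershynin
\cite[Lemma 3.6]{RV}; see also \cite[Lemma 12.36]{FR}. Let $L\ge2$ and
$1\le m\le L$, and let $\Sigma$ be the set of $m$-sparse unit vectors in $\C^L$.
Let $v_1,\dots,v_L\in\C^L$ have entries of modulus at most $1$, and let
$\varepsilon_\nu$ be independent random signs. Then
\begin{equation}\label{eq:RV}
\E\sup_{a\in\Sigma}\Big|\sum_\nu\varepsilon_\nu|\langle a,v_\nu\rangle|^2\Big|
\le C\sqrt m\,(\log L)^2
\sup_{a\in\Sigma}\Big(\sum_\nu|\langle a,v_\nu\rangle|^2\Big)^{1/2}.
\end{equation}
Families of fewer than $L$ vectors are covered by adding zero vectors. We need
the following standard consequence.

\begin{lemma}\label{lem:RV}
For at most $L$ independent random vectors $v_\nu\in\C^L$ with entries of
modulus at most $1$,
$$\E\sup_{a\in\Sigma}\sum_\nu|\langle a,v_\nu\rangle|^2
\le2\sup_{a\in\Sigma}\sum_\nu\E|\langle a,v_\nu\rangle|^2+Cm(\log L)^4 .$$
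\end{lemma}

\begin{proof}
Let $J$ be the left-hand side and $J_0$ the supremum on the right.
Symmetrization, \eqref{eq:RV} and Jensen's inequality give
$J\le J_0+C\sqrt m(\log L)^2\sqrt J\le J_0+\frac12J+Cm(\log L)^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graph}]
Let $n=d-1$, and fix $b\in C_c^\infty((-1,1)^n)$ equal to $1$ on
$[-\frac12,\frac12]^n$. For $i\ge1$ and $z\in2^{-i}\Z^n/\Z^n$, let $b_{i,z}$ be
the periodization of $b(2^i(\cdot-z))$. With independent variables $\xi_{i,z}$,
uniform on $[0,1]$, set
$$h=\epsilon\sum_{i\ge1}i^{-2}2^{-i}\sum_z\xi_{i,z}\,b_{i,z}.$$
The bumps of each level $i$ have bounded overlap. So the series always converges
in $C^1$, and we can fix $\epsilon\in(0,1)$ so that $|\nabla h|\le\frac1{2d}$
for every realization.

Translating $a$ does not change $|\check a|$, and $Q_{2^l}$ has $L=2^{dl}$
points. It therefore suffices to bound, for $0\le j\le dl$,
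$$B_{l,j}=\sup_{a\in\Sigma}\int_{\T^n}|\check a(y,h(y))|^2dy,$$
where $\Sigma$ is the set of $2^j$-sparse unit vectors supported in $Q_{2^l}$.

Fix $l$ and $j$, and let $i=\max\{1,\lceil j/d\rceil\}\le l$. Divide $\T^n$ into
$M=2^{in}\le L$ dyadic cubes $I$ of side $2^{-i}$. Choose $u_I$ uniformly in
$I$, independently of each other and of $h$, and put $\zeta_I=(u_I,h(u_I))$. For
fixed $h$ and $a$, the integral above is the expectation of
$M^{-1}\sum_I|\check a(\zeta_I)|^2$. Hence
\begin{equation}\label{eq:sample}
\E B_{l,j}\le M^{-1}\,\E\sup_{a\in\Sigma}\sum_I|\check a(\zeta_I)|^2 .
\end{equation}

Split the cubes into at most $4^n$ classes according to their indices modulo
$4$, and condition on the $\sigma$-algebra $\mathcal F$ generated by the
coefficients of level less than $i$. The support of a bump of level at least $i$
meets at most one cube of each class. So, within a class, the points $\zeta_I$
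are conditionally independent.

For each $y$ there is $z$ with $b_{i,z}(y)=1$. When all the other coefficients
are fixed, $h(y)$ is uniform on an interval of length
$\epsilon i^{-2}2^{-i}<1$. Thus, for $a\in\Sigma$,
$$\sum_I\E\big[\,|\check a(\zeta_I)|^2\,\big|\,\mathcal F\big]
\le\sum_IM\epsilon^{-1}i^22^i\int_{I\times\T}|\check a|^2=M\epsilon^{-1}i^22^i .$$
Apply Lemma \ref{lem:RV} conditionally in each class, to the vectors
$(e(-k\cdot\zeta_I))_{k\in Q_{2^l}}$. With \eqref{eq:sample} this gives
$$\E B_{l,j}\le C\big(i^22^i+2^jl^4M^{-1}\big)\le Cl^42^{j/d},$$
because $2^i\le2\cdot2^{j/d}$ and $M\ge2^{j(d-1)/d}$. It follows that
$$\E\sum_{l\ge1}\sum_{j=0}^{dl}l^{-7}2^{-j/d}B_{l,j}<\infty .$$
Almost every realization of $h$ therefore has the required property.
\end{proof}

Fix such an $h$; for $d=1$, let $h$ be the constant $0$. Write
$\omega=(\omega',\omega_d)$ and
$$E_l=\{\omega\in\T^d:\dist(\omega_d-h(\omega'),\Z)\le2^{-l}\}.$$

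\begin{proposition}\label{prop:slab}
Let $\frac{2d}{d+1}<p<2$. For all $l\ge1$ and $a\in\ell^p(\Z^d)$,
$$\int_{E_l}|\check a|^2\le C\,l^7\,2^{-l\kappa}\|a\|_p^2 .$$
\end{proposition}

\begin{proof}
We first show that every $2^j$-sparse $a$, wherever it is supported, satisfies
\begin{equation}\label{eq:sparse}
\int_{E_l}|\check a|^2\le Cl^7\min\{1,2^{j/d-l}\}\|a\|_2^2 .
\end{equation}
Parseval's identity gives the bound $\|a\|_2^2$, which also settles the case
$l\le2$. For $d=1$, use $|\check a|^2\le2^j\|a\|_2^2$.

Now let $d\ge2$, $l\ge3$ and $R=2^{l-2}$. Let $\mu$ be the image of Lebesgue
measure under $y\mapsto(y,h(y))$. The Fej\'er kernel
$K_R(\omega)=R^{-d}|\sum_{k\in Q_R}e(k\cdot\omega)|^2$ is at least $cR^d$ when
$\|\omega\|_\infty\le2^{1-l}$. Since $h$ is $1$-Lipschitz, the cube of this
radius around a point of $E_l$ has $\mu$-measure at least $c2^{-l(d-1)}$. So
$K_R*\mu\ge c2^l$ on $E_l$. Comparing Fourier coefficients shows that
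$$|\check a|^2*K_R=R^{-d}\sum_{k\in\Z^d}|(a1_{k+Q_R})^\vee|^2 .$$
By Proposition \ref{prop:graph},
$$c2^l\int_{E_l}|\check a|^2\le\int|\check a|^2*K_R\,d\mu
\le Cl^72^{j/d}R^{-d}\sum_k\|a1_{k+Q_R}\|_2^2=Cl^72^{j/d}\|a\|_2^2 .$$
This proves \eqref{eq:sparse}.

For general $a$, order the entries by decreasing modulus. Let $a^{(j)}$ consist
of the entries in positions $2^j,\dots,2^{j+1}-1$. Then $a^{(j)}$ is
$2^j$-sparse and
$\|a^{(j)}\|_2\le2^{j/2-j/p}\|a\|_p=2^{-j\kappa/(2d)}\|a\|_p$. Hence
$$\|\check a\|_{L^2(E_l)}\le Cl^{7/2}\|a\|_p
\sum_{j\ge0}\min\{1,2^{(j/d-l)/2}\}\,2^{-j\kappa/(2d)} .$$
As $0<\kappa<1$, the terms decay geometrically on both sides of $j=dl$. The sum
is therefore at most $C2^{-l\kappa/2}$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

For the examples we will use the inequality
\begin{equation}\label{eq:tail}
\int_{|x|>R}|\phi|^2\le C\sup_{|y|\le1/R}\|\widehat\phi(\cdot+y)-\widehat\phi\|_2^2 .
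\end{equation}
It holds because the mean of $|e(x\cdot y)-1|^2$ over $|y|\le1/R$ is bounded
below when $|x|\ge R$.

\subsection{Proof of Theorem \ref{thm:frame}}
Normalize $\Gamma=\Z^d$. By (a), (c) and $A\le G$, there are
$0<\sigma_0\le\sigma_1$ with $\sigma\ge\sigma_0$ and $\|X\|_{op}\le\sigma_1$
a.e.

Fix $\eta\in C_c^\infty(\R^d)$ with $0\le\eta\le1$ and $\eta=1$ on the unit
ball. Let $X_R$ be the operator field associated with $\eta(\cdot/R)\Phi$. It is
the convolution of $X$ with $R^d\widehat\eta(R\,\cdot)$, so
$$\|X_R(\omega+y)-X_R(\omega)\|_{op}\le C_0R|y|,\qquad
C_0=\sigma_1\max\{1,\|\nabla\widehat\eta\|_1\}.$$
Also $\int_{\T^d}\|X-X_R\|^2\le T(R)$ by Plancherel's theorem. Hence the set
$$\mathcal B=\{\omega\in\T^d:\|X(\omega)-X_R(\omega)\|_{op}\ge\sigma_0/3\}$$
has measure at most $9\sigma_0^{-2}T(R)$.

Let $R\ge1$ and $|y|\le\delta:=\sigma_0/(3C_0R)$. By \eqref{eq:jump} and the
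triangle inequality, $S_y\subset\mathcal B\cup(\mathcal B-y)$ up to a null set.
So \eqref{eq:DS} gives $D(y)\le36r\sigma_0^{-2}T(R)$ for all such $y$. Lemma
\ref{lem:D} then yields $T(R)\ge c\delta$, which is the tail bound.

Now let $w$ be non-decreasing. For $u>0$, the set $\{s:w(s)>u\}$ is empty or a
half-line. The tail bound therefore gives
$$\int_{\{w(|x|)>u\}}|\Phi|^2dx\ge c\int_{\{s\ge1:\,w(s)>u\}}s^{-2}ds .$$
Integrating in $u$, we get $\int|\Phi|^2w(|x|)dx\ge c\int_1^\infty w(s)s^{-2}ds$.

For the converse, normalize $\Lambda=\Z^d$ and take
$\widehat\phi_i=1_{k_i+[0,1)^d}$ with distinct $k_i\in\Z^d$. These are
orthonormal generators of a translation-invariant space, and
$T(R)\le C/\max\{1,R\}$ by \eqref{eq:tail}. This bound is preserved by linear
changes of variables, and it reverses the last two inequalities. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
Put $t=1+\kappa<2$, and apply Proposition \ref{prop:scale} with some
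$\theta\in(\kappa,t)$. Its conclusion can be written as
$$\int_0^\infty W'(s)\,R^t\,T(Rs)\,ds\ge c\qquad(R\ge4).$$
Suppose that $R^tT(R)\to0$. Then the integrand tends to $0$ pointwise and is
dominated by $CW'(s)s^{-t}$, which is integrable because $\theta<t<2$. This is a
contradiction, and the first assertion follows.

For the second, multiply the inequality of Proposition \ref{prop:scale} by
$R^{t-1}/\log R$ and integrate over $R\ge4$. The right-hand side gives
$\int_4^\infty dR/(R\log R)=\infty$. On the left-hand side, splitting the
integral at $R=|x|$ and using $\theta<t<2$ gives
$$\int_4^\infty W(|x|/R)\frac{R^{t-1}}{\log R}\,dR
\le C\Big(1+\frac{|x|^t}{\log(2+|x|)}\Big).$$
Since $|\Phi|^2$ is integrable, the assertion follows. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Normalize $\Lambda=\Z^d$.

\medskip\noindent{\bf A fundamental domain with rough faces.}
Let $\omega^{(i)}$ denote $\omega$ with its $i$-th coordinate deleted. Define
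$\Psi:\R^d\to\R^d$ by $\Psi_i(\omega)=\omega_i-h(\omega^{(i)})$. The map
$\Psi-\mathrm{id}$ is periodic and $\frac12$-Lipschitz. So $\Psi$ is a
bi-Lipschitz homeomorphism which commutes with integer translations. Hence
$\Omega=\Psi^{-1}((0,1)^d)$ is bounded, and its integer translates are disjoint
and cover $\R^d$ up to a null set. Put
$$\tau(\omega)=\dist\big(\Psi(\omega),\R^d\setminus(0,1)^d\big),\qquad
\Omega_l=\{2^{-l-1}<\tau\le2^{-l}\}\quad(l\ge1).$$
The sets $\Omega_l$ partition $\Omega$. On $\Omega$ we have
$\tau=\min_i\dist(\Psi_i,\Z)$. So, modulo $\Z^d$, the set $\Omega_l$ is covered
by $d$ copies of $E_l$ with permuted coordinates. Proposition \ref{prop:slab}
applies to each copy.

\medskip\noindent{\bf The generators.}
Define $\phi$ by
$$\widehat\phi=\sum_{l\ge1}c_lg_l,\qquad g_l=\min\{1,2^l\tau\},\qquad
c_l=l^{9/2}2^{-l\kappa/2}.$$
The function $\widehat\phi$ is continuous, vanishes outside $\Omega$, and is at
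least $c_l/2$ on $\Omega_l$. By Proposition \ref{prop:slab},
\begin{equation}\label{eq:mult}
\int_\Omega\frac{|\check a|^2}{\widehat\phi^{\,2}}
\le C\sum_{l\ge1}c_l^{-2}\,l^72^{-l\kappa}\|a\|_p^2
=C\sum_{l\ge1}l^{-2}\|a\|_p^2\le C\|a\|_p^2 .
\end{equation}
Take distinct $k_1,\dots,k_r\in\Z^d$ and set
$\widehat\phi_i=\widehat\phi(\cdot-k_i)$. By the description of
$V^{\Z^d}(\Phi)$ in (a), which holds for any $\Phi$, this space consists of all
$f\in L^2$ such that $\widehat f$ vanishes outside $\bigcup_i(\Omega+k_i)$. It
is translation-invariant. Its fibers have dimension $r$, so $\rho=r$.

Let $f$ belong to this space, and put $a^i_k=\langle f,\phi_i(\cdot+k)\rangle$.
These are the Fourier coefficients of $\widehat f\,\widehat\phi_i$ on the
fundamental domain $\Omega+k_i$. Thus $\widehat f=(a^i)^\vee/\widehat\phi_i$
there. By \eqref{eq:mult},
$$\|f\|_2^2\le C\sum_i\|a^i\|_p^2\le C\Big(\sum_i\|a^i\|_p^p\Big)^{2/p},$$
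which is $(L_p)$. Taking $\check a=1$ in \eqref{eq:mult} shows that the functions
$1_{\Omega+k_i}/\widehat\phi_i$ are in $L^2$. The integer translates of their
inverse Fourier transforms are biorthogonal to those of $\Phi$, so the system is
minimal.

\medskip\noindent{\bf The decay.}
Let $0<|y|\le1$. We have $|g_l(\omega+y)-g_l(\omega)|\le\min\{1,2^{l+1}|y|\}$.
This difference vanishes unless $\Psi(\omega)$ lies within $2^{-l}+2|y|$ of the
boundary of the unit cube. The set of such $\omega$ has measure at most
$C(2^{-l}+|y|)$. Therefore
$$\|g_l(\cdot+y)-g_l\|_2^2\le C\min\{|y|,2^l|y|^2\}.$$
Summing over $l$ and using $0<\kappa<1$, we get
$$\|\widehat\phi(\cdot+y)-\widehat\phi\|_2
\le C\sum_{l\ge1}c_l\min\{|y|^{1/2},2^{l/2}|y|\}
\le C|y|^{(1+\kappa)/2}\big(\log(2/|y|)\big)^{9/2}.$$
Since $|\phi_i|=|\phi|$, the bound on $T(R)$ follows from \eqref{eq:tail}. \qed

\subsection{Proof of Corollary \ref{cor:critical}}
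Suppose that $t<\min\{2,1+\kappa\}$. For $p=2$, the examples come from Theorem
\ref{thm:frame}. For $\frac{2d}{d+1}<p<2$, they come from Theorem
\ref{thm:sharp}. For $p\le\frac{2d}{d+1}$, apply Theorem \ref{thm:sharp} with an
exponent $p_1>\frac{2d}{d+1}$ so close to $\frac{2d}{d+1}$ that
$1+d(\frac2{p_1}-1)>t$, and note that $(L_{p_1})$ implies $(L_p)$. All these
examples satisfy (H) for every $\Gamma$ with $[\Gamma:\Lambda]\nmid r$.

For the other direction, by Theorem \ref{thm:lower} it remains to show that a
minimal system satisfying (H) cannot have $\int|\Phi|^2|x|^2dx<\infty$.
Normalize $\Gamma=\Z^d$. Minimality provides $\psi_1,\dots,\psi_r\in L^2$ with
$\langle\psi_i,\phi_j(\cdot-\lambda)\rangle=\delta_{ij}\delta_{\lambda0}$. By
uniqueness of Fourier coefficients, there is $c_\Lambda>0$ such that
$$\sum_{k\in\Lambda^*}\widehat\psi_i(\omega+k)
\overline{\widehat\phi_j(\omega+k)}=c_\Lambda\delta_{ij}\qquad\text{a.e.}$$
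The Cauchy--Schwarz inequality gives
$c_\Lambda^2|v|^2\le m(\omega)\langle G(\omega)v,v\rangle$ for all $v\in\C^r$,
where $m=\sum_i\sum_{k\in\Lambda^*}|\widehat\psi_i(\cdot+k)|^2$ is locally
integrable. By (c), $1/\sigma\in L^2(\T^d)$.

If the second moment were finite, then \eqref{eq:DS}, \eqref{eq:jump} and the
equality in \eqref{eq:AY} would give
$$D(y)\le2r\int_{S_y}\frac{\|X(\omega+y)-X(\omega)\|}{\sigma(\omega)}\,d\omega
\le C|y|\,\|1/\sigma\|_{L^2(S_y)} .$$
Since $|S_y|\le D(y)\to0$ as $y\to0$, this would mean $D(y)=o(|y|)$,
contradicting Lemma \ref{lem:D}. \qed

\section{Proof of Proposition \ref{prop:pointwise}}\label{sec:pointwise}

Normalize $\Lambda=\Z^d$, so that $\Gamma^*\subset\Z^d$. Choose real functions
$\chi_j\in C_c^\infty((0,1)^d)$, $j\ge1$, with $\sum_j\chi_j^2=1$ on $(0,1)^d$.
For $C_1$ large, the ball $B(0,C_12^j)$ contains at least $2r2^{jd}$ points of
$\Gamma^*$, for every $j$. We can therefore choose successively pairwise
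disjoint sets $F_{i,j}\subset\Gamma^*\cap B(0,C_12^j)$ of cardinality $2^{jd}$,
for $1\le i\le r$ and $j\ge1$. Put
$$\widehat\phi_i=\sum_{j\ge1}2^{-jd/2}\sum_{k\in F_{i,j}}\chi_j(\cdot-k).$$

Distinct terms are supported in distinct unit cubes, so $\widehat\phi_i$ is
smooth. A term of index $j$ is bounded by $2^{-jd/2}$ and supported in
$|\omega|\le C2^j$, which gives the decay. The $\widehat\phi_i$ have disjoint
supports and $\sum_{k\in\Z^d}|\widehat\phi_i(\omega+k)|^2=1$ a.e., so the
generators are orthonormal.

Finally, let $\gamma\in\Gamma$. All the $\widehat\phi_i$ are supported in
$(0,1)^d+\Gamma^*$. On this set the $\Gamma^*$-periodic function
$e(-\gamma\cdot\omega)$ coincides with a bounded $\Z^d$-periodic function. Hence
$\phi_i(\cdot-\gamma)\in V^{\Z^d}(\Phi)$, and the space is $\Gamma$-invariant.
\qed

\end{document}
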